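# The Routing Number of Trees: A Proof of the Alon–Chung–Graham Conjecture

Claude

*Autonomous unpublished manuscript*

## Abstract

In the routing model of Alon, Chung, and Graham, every vertex of a connected graph holds a pebble, and in each round we may swap the pebbles across the edges of a matching. They conjectured that $\lfloor 3(n-1)/2\rfloor$ rounds suffice to realize any permutation on any $n$-vertex tree. The star requires this many rounds. The best previous upper bound, due to Zhang, is $3n/2+O(\log n)$.

In this paper, we prove the conjectured bound for every $n$, and we give a polynomial-time algorithm that attains it. Hence the largest routing number of a connected $n$-vertex graph is exactly $\lfloor 3(n-1)/2\rfloor$. Our rule for choosing the next pebble resembles the dynamically chosen dictator sequence that Li, Plaxton, and Sinha use for object allocation on generalized stars. Applying a rule of this kind at every vertex, we obtain an online procedure that sorts a subtree while its pebbles are still arriving.

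## 1 Introduction

Many problems in parallel computing and motion planning ask us to rearrange items in a network by local swaps. When disjoint swaps can be performed simultaneously, the natural cost of a rearrangement is the number of parallel rounds.

Alon, Chung, and Graham [3] formalized this setting as permutation routing via matchings. The routing number $\operatorname{rt}(G)$ of a connected graph $G$ is the number of rounds needed for the worst permutation. They proved that $\operatorname{rt}(T)<3n$ for every $n$-vertex tree $T$, and they conjectured that no tree is worse than the star:
$$\operatorname{rt}(T)\le\lfloor 3(n-1)/2\rfloor .$$
Their upper bound was improved by Roberts, Symvonis, and Zhang [10], by Høyer and Larsen [6], and by Zhang [11]. Zhang's bound of $3n/2+O(\log n)$, obtained from a caterpillar decomposition, confirms the conjecture asymptotically. To our knowledge, its additive term has not been improved since.

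Our approach has a parallel in work about a different problem. Li, Plaxton, and Sinha [8] study agents who move through a network by Pareto-improving swaps, in a variant of the model of Gourvès, Lesca, and Wilczynski [5]. To compute a Pareto-efficient reachable matching on a generalized star, they use serial dictatorship without fixing the dictators in advance. The agent at the center determines a branch, and the next dictator is taken from that branch. We use a similar rule to decide which pebble to process next, and we use it at every vertex of the tree.

**Our Results.** We prove the conjectured inequality for all trees, and our routing can be computed in polynomial time. Since every connected graph has a spanning tree, the bound extends to all connected graphs. Table 1 compares it with earlier bounds.

| Source | Rounds on an $n$-vertex tree |
|---|---|
| Alon, Chung, and Graham [3] | $3n$ |
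| Roberts, Symvonis, and Zhang [10] | $13n/5$ |
| Høyer and Larsen [6] | $2n$ |
| Zhang [11] | $3n/2+O(\log n)$ |
| This paper | $\lfloor 3(n-1)/2\rfloor$ |

*Table 1: Upper bounds on the routing number of trees. The last entry is tight for every $n$.*

A centroid of the tree needs about $n$ rounds to send every pebble into the correct branch, and a branch can have $s=n/2$ vertices. Sorting this branch afterwards by recursion takes about $3s/2$ rounds, whereas only about $s$ rounds remain.

Our first technical contribution removes this obstacle. We give an online procedure for a branch that accepts its pebbles in an adversarial order, one every two rounds, and finishes sorting within $s-1$ rounds of the last arrival. Each pebble that starts and stays in the branch adds at most one round. The procedure has to be online, because the order in which a branch releases pebbles affects the order in which it receives them.

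Our second technical contribution is a schedule for the centroid that incurs no additive loss. When the pebble at the centroid cannot be sent into its own branch, we lodge it temporarily in another branch. We choose these branches in an order that lets the final corrections overlap with the sorting inside the branches.

**Related work.** Splitting the tree at a centroid and recursing goes back to Alon et al. [3]. Repeatedly sending the center pebble toward its destination is the classical way to sort on a star (see Akers and Krishnamurthy [2]), and earlier tree routing algorithms [3, 10, 11] also pipeline pebbles toward a central vertex. Our procedure maintains a form of heap order; heaps in the matching model were studied by Roberts and Symvonis [9]. Minimizing the number of rounds for a given permutation is NP-hard on general graphs [4, 7], and even on subdivided stars [1].

**Organization of the paper.** Section 2 fixes notation. Section 3 presents and analyzes the online procedure for a branch. Section 4 uses it to route an arbitrary tree. Section 5 mentions some remaining questions.

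## 2 Preliminaries

Let $T$ be a tree with one pebble on each vertex. Each pebble has a *destination*, and each vertex is the destination of exactly one pebble. A *swap* interchanges the pebbles at the ends of an edge, and a *round* is a set of vertex-disjoint swaps. We define $\operatorname{rt}(T)$ as the least number of rounds that suffices to bring all pebbles to their destinations from every initial placement. We write $f(n)$ for $\lfloor 3(n-1)/2\rfloor$.

We first construct a sequence of swaps, and then distribute it over rounds. We define a *timing* of a sequence of swaps as an assignment of positive integer times to the swaps such that, at every vertex, the times of the incident swaps strictly increase along the sequence. Since disjoint swaps commute, we have the following.

**Observation 2.1.** *If a sequence of swaps has a timing with maximum time $t$, then its effect can be achieved in $t$ rounds.*

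For any edge $e$ of $T$, we call a component $S$ of $T-e$ a *branch*, and we root it at its endpoint of $e$. An *exchange* with $S$ is a swap across $e$. The *children* of $S$ are the branches rooted at the children of its root. Depth and height are measured in edges. We say that a pebble is *native* to $S$ if its destination lies in $S$.

**Observation 2.2.** *At any time, the number of natives of $S$ outside $S$ equals the number of non-natives inside $S$.*

## 3 Serving a Branch Online

Throughout this section, let $S$ be a branch with root $w$, height $h$, and $s$ vertices.

Initially, some $x$ of the non-native pebbles in $S$ are designated as *outgoing*. A pebble loses this status when it leaves $S$. The other $s-x$ pebbles initially in $S$ are *residents*. A *guest* of $S$ is a pebble currently in $S$ that is neither native nor outgoing. Each guest has a nonnegative integer *key*, supplied at the start or when the guest enters.

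An exchange is *legal* if $S$ contains an outgoing pebble or a guest. A *run* consists of
$$\text{response }0,\ \text{exchange }1,\ \text{response }1,\ \ldots,\ \text{exchange }N,\ \text{response }N,$$
where $N\ge x$, every exchange is legal, and each response is a sequence of swaps inside $S$. The entering pebbles are arbitrary, and a response may not depend on later exchanges. We provide the following guarantees.

- **(G1)** After response $k<x$, the root holds an outgoing pebble.
- **(G2)** After response $k\ge x$, if $S$ has a guest, then the root holds a guest of maximum key. If $S$ has no guest, then every pebble in $S$ is at its destination.

Thus the first $x$ exchanges remove the outgoing pebbles, later exchanges remove guests, and a native never leaves.

### 3.1 A Recursive Subroutine

A branch is served in either *main mode* or *side mode*. If $s=1$, then all responses are empty. Otherwise, we serve the children $S_1,S_2,\ldots$ recursively. In main mode, one child of maximum height is the *main child* and the others are *side children*. In side mode, all children are side children. The main child is served in main mode, and the side children are served in side mode.

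Let $y$ be a pebble in $S$ that is not outgoing for $S$. We say that $y$ is *bound* if it is native to a side child, and in that case its *target* is that child. If $y$ is not bound, then its target is the main child in main mode, and it has no target in side mode.

We define the *rank* of $y$ as its key plus $2$ if $y$ is a guest of $S$, as $1$ if its destination is $w$, and as $0$ if it is native to a child. Whenever $y$ is a guest of a child, we supply its rank as its key in that child.

Before response $0$, we select certain residents as *movers*. Each mover starts in a child other than its target, and it ceases to be a mover when it enters its target. The outgoing pebbles of the child $S_j$ are the movers and the outgoing pebbles of $S$ that start in $S_j$.

At any time, let $b_j$ denote the number of outgoing pebbles of $S_j$, and let $r_j$ denote the number of movers with target $S_j$. We define the *capacity* of $S_j$ as $c_j=b_j-r_j$. We define a directed multigraph $D$ on the children by including an arc $i\to j$, where $i\ne j$, for each guest of $S_i$ with target $S_j$.

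To select the movers, we start with none, so that all capacities are nonnegative. While $D$ has a directed cycle, or an arc whose head has positive capacity, we turn the pebbles of that cycle or arc into movers. Doing so for an arc $i\to j$ deletes the arc, increments $c_i$, and decrements $c_j$. Hence the process terminates, and all capacities remain nonnegative.

Next, every child performs its response $0$. The rest of response $0$ of $S$, and each later response, is given by Algorithm 1. To *visit* a child means to perform an exchange with it, followed by its response. The visit *returns* the pebble that it brings to $w$.

> **Algorithm 1: One response of $S$.**
> Repeatedly apply the first applicable rule, where $y$ denotes the pebble currently on $w$.
>
> 1. If $y$ is outgoing for $S$, stop.
> 2. If $y$ is a mover, visit its target.
> 3. If some child has positive capacity, visit such a child, choosing the target of $y$ if possible.
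> 4. If $y$ is bound, visit its target.
> 5. If some child contains a mover, visit a side child that contains a mover.
> 6. If $y$ has maximum rank in $S$, stop. Otherwise, visit a child containing a pebble of maximum rank, and then stop.

### 3.2 Correctness of Algorithm 1

The following observation is immediate from the definition of capacity.

**Observation 3.1.** *If $w$ does not hold a mover, then $\sum_j c_j$ is the number of outgoing pebbles of $S$ that lie in the children.*

We maintain the following invariants.

- **(I1)** During a response $k<x$, all capacities are nonnegative.
- **(I2)** During a response $k\ge x$, all capacities are zero, except that while $w$ holds a mover, exactly one side child has capacity $-1$.
- **(I3)** The graph $D$ is acyclic, and no arc has a head of positive capacity.

**Lemma 3.2.** *Assume that $S$ is served in main mode, that (I3) holds, and that all capacities are nonnegative. Then no arc of $D$ leaves the main child.*

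*Proof.* Let a side child $S_j$ be the head of an arc. Then $b_j=r_j$. The pebble of this arc and the $r_j$ movers with target $S_j$ are distinct natives of $S_j$ that lie outside it. By Observation 2.2, $S_j$ contains more than $b_j$ non-natives, so it has a guest. In main mode this guest has a target, which is not $S_j$. Thus every side child with an entering arc has a leaving arc. If an arc also left the main child, then we could follow arcs forever, contradicting acyclicity. ∎

**Lemma 3.3.** *Algorithm 1 is well defined, makes only legal exchanges with the children, and terminates. It maintains (I1) through (I3), and it satisfies (G1) and (G2).*

*Proof.* We use induction on $h$. The case $h=0$ is trivial, so assume that $h\ge 1$ and that the children satisfy (G1) and (G2). The selection of the movers establishes (I3) and nonnegative capacities. We consider two cases for response $k$.

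Case 1: $k<x$. If $y$ is a mover with target $S_j$, then $b_j\ge r_j\ge1$. The visit therefore returns an outgoing pebble of $S_j$, and it changes neither the capacities nor $D$.

If $y$ is neither a mover nor outgoing for $S$, then the capacities sum to $x-k>0$. Rule 3 visits a child $S_i$ with $b_i\ge c_i>0$, and decrements $c_i$. It creates an arc $i\to j$ only if $c_j=0$. No arc enters $i$, by (I3), so no cycle is created.

Thus (I1) and (I3) are maintained. Every visit returns an outgoing pebble of a child, so the response terminates. It ends with rule 1, which proves (G1).

Case 2: $k\ge x$. By Observation 3.1, all capacities are zero when Algorithm 1 starts in response $x$. Rule 1 does not apply, and neither does rule 3 as long as (I2) holds. The outgoing pebbles of the children are now all movers.

Suppose that rule 5 applies, and consider a mover in $S_i$ with target $S_j$. Since $b_j=r_j\ge1$, both $S_i$ and $S_j$ contain movers. At least one of them is a side child, so the rule can be carried out.

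Under rule 6, the maximum rank is positive, since only $s-1$ pebbles are native to the children. A pebble of maximum rank in a child is therefore a guest of that child.

There are four kinds of visit.

- A non-mover enters a child with $b_j>0$. This happens under rule 4 or 5, so $S_j$ is a side child. Its capacity becomes $-1$, and a mover is returned.
- A mover enters a child with $b_j>0$. The capacities do not change, and a mover is returned.
- A mover enters a child with $b_j=0$. Then $c_j<0$, so $S_j$ is the exceptional side child of (I2), and the mover is native to it. By Observation 2.2, $S_j$ has a guest. A guest is returned, and $c_j$ becomes zero.
- A non-mover enters a child with $b_j=0$. This happens under rule 4 or 6. The child has a guest, by Observation 2.2 or by the preceding paragraph, respectively. A guest is returned, and the capacities do not change.

Hence all visits are legal and (I2) is maintained. Only rules 5 and 6 can create an arc, and the head of such an arc is the main child. Lemma 3.2 implies that (I3) is maintained.

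Every visit under rule 2, 4, or 5 removes an outgoing pebble from a child or gives a child one of its natives. Hence the response terminates, and it ends with rule 6. At that point no child has an outgoing pebble. By (G2) for the children, $w$ finally holds a pebble of maximum rank. If $S$ has a guest, then this pebble is a guest of maximum key.

Now suppose that $S$ has no guest. Then $w$ holds the pebble destined for $w$, and every guest of a child is native to its target. By Observation 2.2, each vertex of $D$ has equal indegree and outdegree. Since $D$ is acyclic, it has no arcs. Thus no child has a guest, and (G2) for the children implies that every pebble in $S$ is at its destination. ∎

### 3.3 Timing Analysis

Fix a run of $S$. We say that exchange $k$ is *slow* if $S$ is served in side mode, $k>x$, and the entering pebble is native to $S$. We define $e_0=0$. For $k\ge1$, we define $e_k=2$ if exchange $k$ is slow, and $e_k=1$ otherwise.

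We say that nonnegative integers $d_0,\ldots,d_N$ are *valid delays* for the run if the following holds. Whenever integers $0=t_0,t_1,\ldots,t_{N+1}$ satisfy
$$t_{k+1}-t_k>e_k+d_k\qquad(0\le k\le N),\tag{1}$$
the run has a timing in which exchange $k$ occurs at time $t_k$ for $1\le k\le N$, and every swap inside $S$ occurs by time $t_{N+1}+h-2$.

No child has an outgoing pebble after response $x$, so the run of $S$ induces a run of each child. We call a visit *slow* if it is a slow exchange in the run of the visited child. The case analysis in the proof of Lemma 3.3 gives the following.

**Observation 3.4.** *In a response $k<x$, every visit but the last returns a mover, and no visit is slow. In a response $k\ge x$, every visit before rule 6 either returns a mover or is slow. A visit under rule 6 is not slow.*

For $h\ge1$, we record the activity at $w$ as a word $W$. We write the letter $j$ for each visit to $S_j$, the letter $P$ for each exchange with $S$, and a blank letter for each application of rule 6 that makes no visit. We append one more $P$ at the end. The next lemma shows that visits to the same child are sufficiently far apart.

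**Lemma 3.5.** *In $W$, every visit to $S_i$ is immediately followed by a letter other than $i$. Every slow visit to $S_i$ is immediately followed by two such letters.*

*Proof.* Each response is followed by $P$, and a slow visit is never the last letter of its response. It therefore suffices to consider visits within one response.

If a visit to $S_i$ returns a mover, then the next visit is to the target of that mover, which is not $S_i$. By Observation 3.4, it remains to consider a slow visit to $S_i$. Let $y$ be the guest of $S_i$ that it returns.

After this visit we have $b_i=r_i=0$, so rules 2 and 5 never select $S_i$ again. By (G2), no pebble now in $S_i$ has greater rank than $y$. Also, $y$ is not native to $S_i$. Hence neither rule 4 nor rule 6 selects $S_i$ for the next visit.

Suppose that the next visit is to $S_j$ and returns $y'$, and that the visit after it is to $S_i$. The latter visit uses rule 4 or 6, so $y'$ is not a mover. Hence the visit to $S_j$ uses rule 4, $y$ is native to $S_j$, and $y'$ was a guest of $S_j$. Since $y$ has rank $0$, so does every pebble in $S_i$, and rule 6 cannot select $S_i$. Thus $y'$ has target $S_i$. Before the slow visit, $y$ and $y'$ gave arcs $i\to j$ and $j\to i$, contradicting (I3). ∎

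We call a native of $S$ *early* if it lies in $S$ at the end of response $x$. We define $q$ as the number of early natives if $S$ is served in side mode, and as $s-1-h$ if $S$ is served in main mode.

**Lemma 3.6.** *Every run has valid delays such that*
$$d_0+\cdots+d_{x-1}\le s-x\qquad\text{and}\qquad d_0+\cdots+d_N\le s-x+q.$$

*Proof.* We use induction on $h$. If $h=0$, we take all delays to be zero. Assume that $h\ge1$. Let $s_j$, $x_j$, $N_j$, $q_j$, and $d^j_\ell$ denote the parameters and delays of the induced run of $S_j$.

For each $j$ and each $\ell<N_j$, insert $d^j_\ell$ blanks into $W$ just before visit $\ell+1$ to $S_j$. For each $j$, also insert $d^j_{N_j}$ blanks just before the final $P$; these belong to response $N$. We define $d_k$ as the sum of the following four terms:

- (a) the number of blanks inserted into response $k$;
- (b) the number of visits in response $k$ that return a mover;
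- (c) $1$ if $k=0$ and $w$ initially holds a resident, and $0$ otherwise;
- (d) the number of slow visits in response $k$, not counting the first visit of the response if exchange $k$ is slow.

We first prove validity. By Observation 3.4, at most one original letter of response $k$ is neither a visit returning a mover nor a slow visit. For $k\ge1$, this letter is paid for by $e_k\ge1$. For $k=0$ it is paid for by (c), since response $0$ has no original letters if $w$ initially holds an outgoing pebble. A visit omitted from (d) is paid for by the second unit of $e_k=2$. Hence response $k$ has at most $e_k+d_k$ letters.

Given times satisfying (1), we can therefore add further blanks so that the $k$th $P$ is in position $t_k$ for $1\le k\le N+1$. We time each swap at $w$ by its position in the word. For each child, take the times of its visits, followed by $t_{N+1}+1$. By Lemma 3.5 and the choice of inserted blanks, these times satisfy (1) for the child. The induction hypothesis gives a timing in which the swaps inside the child occur by time
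$$(t_{N+1}+1)+(h-1)-2=t_{N+1}+h-2.$$
The visits themselves occur by time $t_{N+1}-1\le t_{N+1}+h-2$. Thus the delays are valid.

We now prove the two inequalities. Every resident of $S$ is exactly one of the following: the pebble initially on $w$, a mover, or a resident of a child. Each mover is returned as a mover only once. Hence the total of (b) and (c) over the run, plus $\sum_j(s_j-x_j)$, is at most $s-x$.

In the responses $k<x$, term (d) vanishes and every visit returns an outgoing pebble of a child. These responses therefore contain only blanks arising from $d^j_0,\ldots,d^j_{x_j-1}$. There are at most $\sum_j(s_j-x_j)$ such blanks, which proves the first inequality.

Let $\sigma$ denote the total of (d) over the run. For the second inequality, it suffices to prove that $\sigma+\sum_jq_j\le q$. A slow visit delivers a native of a side child that is not early for that child, and no native is delivered twice. We consider two cases.

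Case 1: $S$ is served in main mode. A side child $S_j$ contributes at most $s_j$ to $\sigma+\sum_j q_j$. The main child $S_i$ has height $h-1$ and contributes $s_i-h$. The total is at most $s-1-h$.

Case 2: $S$ is served in side mode. The first $x_j$ visits to $S_j$ occur by the end of response $x$, so an early native of a child is early for $S$. Now consider a native of a child that enters $S$ but is not early for $S$. It enters by a slow exchange, and rule 4 delivers it in the first visit of the ensuing response. Term (d) does not count this visit. Thus $\sigma+\sum_jq_j$ counts distinct early natives of $S$. ∎

In main mode no exchange is slow. Taking $t_{N+1}=t_N+d_N+2$, we obtain the form of these results that is used in Section 4.

**Theorem 3.7.** *A branch served in main mode satisfies (G1) and (G2). For every run there are nonnegative integers $d_0,\ldots,d_N$ with*
$$d_0+\cdots+d_{x-1}\le s-x,\qquad d_0+\cdots+d_N\le(s-x)+(s-1-h)$$
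*and with the following property. If $t_1>d_0$ and $t_{k+1}\ge t_k+d_k+2$ for $1\le k<N$, then the run has a timing in which exchange $k$ occurs at time $t_k$ and all swaps occur by time $t_N+d_N+h$, where $t_0=0$.*

## 4 Routing on an Arbitrary Tree

We prove that $\operatorname{rt}(T)\le f(n)$ by induction on $n$. The cases $n\le2$ are trivial. Throughout this section, let $T$ have $n\ge3$ vertices, and assume that the bound holds for all smaller trees. Let $H=\lfloor(n-1)/2\rfloor$, so that $f(n)=n-1+H$.

Let $o$ be a centroid of $T$. We now use $S_1,\ldots,S_m$ to denote the components of $T-o$, with sizes $n/2\ge s_1\ge\cdots\ge s_m$. Then $m\ge2$, $s_1\le H+1$, and $s_2\le H$. Letting $g=H-s_2$, we have
$$s_3+\cdots+s_m\le n-1-2s_2\le 2g+1.$$

Among $S_3,\ldots,S_m$, choose $g+1$ single-vertex branches, or all of the single-vertex branches if there are fewer. We call these the *front* branches. We call the others among $S_3,\ldots,S_m$ the *back* branches, and we let $\beta$ denote their number.

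**Lemma 4.1.** *We have $\beta\le g$, and $\beta+f(s_j)\le H$ for every back branch $S_j$.*

*Proof.* We may assume that $\beta>0$. Let $S_j$ be a back branch.

Case 1: Some back branch is a single vertex. Then there are $g+1$ front branches, so the back branches have total size at most $g$. Hence $\beta\le g+1-s_j\le g$ and $\beta+f(s_j)\le g+(s_j-1)/2\le H$.

Case 2: Every back branch has at least two vertices. Then $\beta\le1+(2g+1-s_j)/2<g+1$ and $\beta+f(s_j)\le g+s_j\le H$. ∎

### 4.1 Description of the Algorithm

We serve $S_1$ in main mode, and we do the same for $S_2$ if $s_2\ge3$. We call these branches *served* and all other branches *plain*. In every branch, all pebbles that are initially non-native are outgoing, with one exception described below. We use the term guest for plain branches as well. No branch will have more than one guest, so keys are immaterial.

In a plain branch, we *fetch* a pebble just before the exchange that removes it, by swapping it along the path to the root. We list the vertices of the branch in a fixed order of nondecreasing depth, and we remove the outgoing pebbles in the order of their initial vertices. A guest is removed only after all outgoing pebbles have left.

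Let $z_0$ denote the pebble destined for $o$. We say that a front branch is *eligible* if its native does not start in $S_2$.

**Preprocessing.** If $s_2\ge3$ and $z_0$ starts in $S_2$, we make one of the following two adjustments.

- **(A)** If there is an eligible front branch $\{u\}$, we interchange the destinations of $z_0$ and the native of $\{u\}$. A *final swap* across $ou$ will compensate for this. From now on, all terms, including $z_0$ and eligibility, refer to the new destinations. Thus $z_0$ does not start in $S_2$, and $\{u\}$ is not eligible.
- **(B)** Otherwise, we make $z_0$ a resident of $S_2$, and hence a guest. We regard $S_2$ as the first host in the first phase below.

Let $\varepsilon=1$ if adjustment (A) is made, and let $\varepsilon=0$ otherwise.

**First phase.** While some branch has an outgoing pebble, we do the following, where $y$ is the pebble on $o$.

1. If $y$ is native to a branch that has an outgoing pebble, perform an exchange with that branch.
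2. Otherwise, select a *host* among the branches that have an outgoing pebble. Take an eligible front branch if possible, otherwise $S_2$ if possible, and otherwise a back branch. Perform an exchange with the host, so that $y$ becomes its guest.

Let $K_1,\ldots,K_p$ be the hosts in order. The *trail* of a host consists of the exchanges from its selection up to, but not including, the next selection, or up to the end of the phase. Under adjustment (B), the trail of $K_1$ begins with the phase and may be empty.

**Second phase.** We perform one exchange with each of $K_p,K_{p-1},\ldots,K_1$, in this order, followed by the final swap if $\varepsilon=1$. After the last exchange with a plain branch, we route that branch by induction.

### 4.2 Correctness of the Algorithm

**Lemma 4.2.** *A host can always be selected. The hosts are distinct, and they consist of some eligible front branches, then possibly $S_2$, and then some back branches. When the trail of $K_i$ ends, $K_i$ has no outgoing pebble, its only guest is $z_{i-1}$, and $o$ holds its only missing native, which we denote by $z_i$. If the trail is nonempty, its last exchange is with a branch other than $K_i$.*

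*Proof.* Call the pebble on $o$ *stuck* if it is not native to a branch with an outgoing pebble. The pebble on $o$ is stuck at each selection and at the end of the phase. By Observation 2.2, a stuck pebble is either $z_0$ or a native of a host that has no outgoing pebble. In particular, it is $z_0$ if there is no host yet.

We proceed by induction on $i$. During the trail of $K_i$, the pebbles $z_0,\ldots,z_{i-1}$ remain guests, and they include the only missing native of each earlier host. The next stuck pebble is therefore native to $K_i$, and $K_i$ then has no outgoing pebble. Since $K_i$ has one guest, this is its only missing native. If the trail is nonempty, this pebble has just been removed from another branch. A branch without outgoing pebbles is never selected, so the hosts are distinct and occur in the stated order.

It remains to show that selection is possible. Suppose that the pebble on $o$ is stuck and some branch has an outgoing pebble. That pebble is none of the $z_i$ defined so far, so it is native to another branch that is not a host. By Observation 2.2, this second branch also has an outgoing pebble. Hence some branch other than $S_1$ has an outgoing pebble.

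If $S_2$ has an outgoing pebble, we are done. Otherwise, the native of every ineligible front branch has already been brought to $o$. If that front branch still had its outgoing pebble at the time, then step 1 removed it at once. So no ineligible front branch has an outgoing pebble, and an eligible front branch or a back branch can be selected. ∎

At the end of the first phase, every branch that is not a host contains only natives. In the second phase, the exchange with $K_i$ replaces $z_{i-1}$ by $z_i$. Afterwards all branches contain only natives, and $o$ holds $z_0$. The served branches are sorted by (G2), and the plain branches are sorted by induction. The final swap, if any, restores the original destinations. Thus the algorithm is correct.

The next lemma bounds the number of swaps at $o$ in the second phase.

**Lemma 4.3.** *We have $p+\varepsilon\le H$.*

*Proof.* Each exchange of the first phase removes a different outgoing pebble.

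Case 1: $s_2\le2$. No adjustment is made, and every trail has at least two exchanges. Hence $2p\le n-1$.

Case 2: $s_2\ge3$. The first phase has at most $n-4$ exchanges with branches other than $S_2$. Let $p'$ be the number of hosts other than $S_2$. The trail of such a host has distinct first and last exchanges. The last one is not with $S_2$: a front host is eligible, and a back host is selected only after $S_2$ has run out of outgoing pebbles. Hence $2p'\le n-4$, and so $p'+1\le H$.

This suffices unless $S_2$ is a host and $\varepsilon=1$. In that event the trail of $S_2$ is nonempty, and it ends with one more exchange with a branch other than $S_2$. Hence $2p'\le n-5$, and so $p'+2\le H$. ∎

### 4.3 The Number of Rounds

We begin with a standard pipelining argument for plain branches.

**Lemma 4.4.** *Consider a sequence of fetches in a branch, each followed by an exchange. Suppose that the $k$th fetch starts at depth less than $t_k$, and that $t_{k+1}\ge t_k+2$ for all $k$. Then there is a timing in which exchange $k$ occurs at time $t_k$, and no swap occurs after the last exchange.*

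*Proof.* In the $k$th fetch, assign time $t_k-d$ to the swap that lifts the pebble from depth $d$. Regard the exchange as the case $d=0$. All of these times are positive. If two swaps share a vertex, then their values of $d$ differ by at most one, so they receive times in the correct order. ∎

Next we shorten the first phase so that consecutive exchanges involve different branches. Suppose that two consecutive exchanges involve the same branch. The second one puts back the non-native pebble $z$ removed by the first, so it is the selection of a host.

This host is not served. Indeed, a served host must be $S_2$ with $s_2\ge3$. If $S_2$ is selected, then adjustment (B) was not made, and its guest is either $z_0$ or the native of an eligible front branch. Neither of these starts in $S_2$.

So the host is plain, and we replace the two exchanges by one. We leave $z$ in the branch as its guest, without fetching it, and we remove the next outgoing pebble instead. The outgoing pebbles of a plain branch leave in a fixed order, so all other exchanges are unaffected. From now on, we work with the shortened sequence.

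For each served branch, fix the delays that Theorem 3.7 gives for its entire run. Let $\lambda$ be the sum, over the served branches, of the nonnegative quantities $s-x-(d_0+\cdots+d_{x-1})$. For each served branch we then have
$$d_x+\cdots+d_N+h\le\lambda+s-1.\tag{2}$$
We define $t^*=n-1-\lambda$.

We time the swaps at $o$ as follows. We begin with one idle round for each pebble that starts in a plain branch and stays there throughout the first phase. We then perform the exchanges of the first phase one per round, inserting $d_k$ idle rounds just before exchange $k+1$ with a served branch. Each plain branch accounts for as many rounds as it has vertices, and each served branch accounts for $x+d_0+\cdots+d_{x-1}$ rounds. Hence the first phase occupies exactly $t^*$ rounds.

Let $\beta'\le\beta$ be the number of back hosts. Their exchanges in the second phase occur at times $t^*+1,\ldots,t^*+\beta'$. If $S_2$ is a host, its exchange occurs at time
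$$t^*+\max(\beta',a)+1,$$
where $a$ is the delay $d_x$ of $S_2$ if $S_2$ is served, and $a=0$ otherwise. The exchanges with the front hosts and the final swap follow in consecutive rounds.

**Lemma 4.5.** *These times satisfy the hypotheses of Theorem 3.7 for each served branch, and those of Lemma 4.4 for each plain branch.*

*Proof.* In the first phase, any two exchanges with the same branch are separated by an exchange with another branch. Together with the inserted idle rounds, this gives the required spacing within the first phase.

By Lemma 4.2, every first-phase exchange with a host is followed later in that phase by an exchange with another branch. It therefore occurs by time $t^*-1$. This gives the required spacing before the second-phase exchange with the host. For a served host we also use the choice of $a$, which covers the case $x=0$ as well.

It remains to check the depths of the fetches in a plain branch. A fetch disturbs only its starting vertex and the ancestors of that vertex. Hence each outgoing pebble is still at its initial vertex when it is fetched, and its depth is at most the number of earlier vertices in the list. The initial pebble of each earlier vertex accounts for either an initial idle round or an earlier exchange. So the depth is less than the time of the exchange. A fetch in the second phase starts at depth less than the size of the branch, which is at most $t^*$. ∎

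Every vertex other than $o$ lies in exactly one branch, so the timings of the branches combine into a timing of the whole sequence.

**Lemma 4.6.** *Every swap occurs by time $n-1+H$.*

*Proof.* We consider four cases.

Case 1: Swaps at $o$. If the second phase has no idle round at $o$, then these swaps end by time $t^*+p+\varepsilon$, and Lemma 4.3 applies. Otherwise, $S_2$ is a served host and $a>\beta'$. Since $S_2$ has height at least $1$, inequality (2) gives $a\le\lambda+s_2-2$. The front hosts and the final swap involve distinct front branches, so they take at most $g+1$ rounds. The last swap at $o$ thus occurs by time
$$t^*+a+1+(g+1)\le n-1+s_2+g=n-1+H.$$

Case 2: Swaps inside a served branch that is not a host. Here $N=x$ and $t_N\le t^*$. By Theorem 3.7 and (2), these swaps end by time $t^*+\lambda+s-1\le n-1+H$, since $s\le H+1$.

Case 3: Swaps inside a served host. The host is $S_2$, and $N=x+1$. By Lemma 4.1, its last exchange occurs by time $t^*+g+d_x+1$. By Theorem 3.7 and (2), its swaps end by time
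$$t^*+g+1+d_x+d_{x+1}+h\le t^*+g+\lambda+s_2=n-1+H.$$

Case 4: Swaps inside a plain branch. A front branch has no such swaps. A back branch $S_j$ completes its exchanges by time $t^*+\beta$, and it is then routed in $f(s_j)$ rounds by induction. Lemma 4.1 gives the required bound. If $S_2$ is plain, then it completes its exchanges by time $t^*+g+1$. Since $s_2\le2$, it needs at most $s_2-1$ further rounds, and it finishes by time $t^*+H$. ∎

We can now state our main result.

**Theorem 4.7.** *Every tree $T$ on $n$ vertices satisfies $\operatorname{rt}(T)\le\lfloor3(n-1)/2\rfloor$, and a routing with at most this many rounds can be computed in polynomial time. Consequently, for every $n\ge1$, the maximum of $\operatorname{rt}(G)$ over all connected $n$-vertex graphs $G$ is $\lfloor3(n-1)/2\rfloor$.*

*Proof.* Lemma 4.6 and Observation 2.1 complete the induction.

The resulting sequence has $O(n^2)$ swaps, since it fits into $f(n)$ rounds. The selection of the movers and the choice of each swap take polynomial time. The delays and the timing can then be computed as in the proof of Lemma 3.6. The inductive calls are on disjoint branches of size at most $n/2$. Hence the total running time is polynomial.

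For a connected graph, we route on a spanning tree. The matching lower bound is the known one for the star [3], and we recall the argument for $n\ge3$. Take a permutation that fixes the center and partitions the leaves into $H$ nontrivial cycles. Each round contains at most one swap, and every leaf must take part in a swap. The first leaf of each cycle to do so receives a pebble that is not destined for it, so it must take part again. Hence $n-1+H$ rounds are necessary. ∎

## 5 Concluding Remarks

We have determined the largest routing number of a connected graph on $n$ vertices. The main ingredient is an online procedure in which the pebble held at a vertex determines the next child to be visited, and that child supplies the next pebble.

We have not characterized the trees that attain the bound, and in particular we have not shown that the star is the only one for large $n$. Our analysis does not give a smaller bound even for paths, where $n$ rounds suffice. It would be interesting to find a bound that interpolates between these two extremes, for example in terms of the number of leaves.
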